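# Exact mobility edges beyond the locally constant approximation in a slowly varying quasiperiodic ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-leg ladder with leg hopping $t$ and rung hopping $\lambda\cos(2Qn^\nu)$, $0<\nu<1$, has mobility edges (MEs) at $\pm(2t-\lambda)$ for $\lambda<2t$. This value follows from treating the modulation as locally constant. We determine where that approximation stops being valid and what replaces it. We study the rung hopping $\lambda\cos[2Qn/(\ln n)^\beta]$, which becomes locally constant at large $n$ for every $\beta>0$. For $\beta>1$ the MEs remain at $\pm(2t-\lambda)$. For $\beta<1$ any $\lambda>0$ removes all extended states. At $\beta=1$ there is a new pair of MEs, given exactly by $S(E_c)=Q$, where $S$ is an explicit tunneling action, and the critical coupling is $\lambda_c=2t\,e^{-Q/\pi}$. The spectrum is purely absolutely continuous between the MEs. Outside them it is pure point for almost every strength of the first rung. For $E_c<|E|<2t-\lambda$ the eigenstates decay as $\exp(-n^{\sigma+o(1)})$, with $\sigma=1-S(|E|)/Q$. Neither the Lyapunov exponent nor the density of states detects the new MEs. All results are proved for the half-infinite ladder.

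## I. Introduction

Deterministic modulations allow one-dimensional lattices to have localization transitions. In the Aubry–André model all states localize together at $\lambda=2t$ [1]. Other models have a mobility edge (ME), an energy that separates extended from localized states. Exact MEs at fixed modulation frequency continue to be found through duality and Lyapunov exponent calculations [2].

A different route uses a frequency that tends to zero along the chain. Das Sarma, He and Xie found MEs at $\pm(2t-\lambda)$ for a potential of the form $\lambda\cos(2Qn^\nu)$ with $0<\nu<1$ [3]. In their argument, a state is extended if its energy lies inside the local band at every position. The same reasoning has been applied to modulated hoppings and mosaic lattices [4]. Goswami applied it to a ladder with clean legs and modulated rungs [5]. That work also observed numerical deviations near $\nu=1$ and attributed them to finite size.

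For power-law phases the criterion is a theorem. Stolz proved that the spectrum is purely absolutely continuous in $|E|<2t-\lambda$ [6]. Simon and Zhu, and later Krüger, computed the Lyapunov exponent [7], and Denisov treated potentials of square-summable variation [8]. The results of Refs. [6,8] require the differences of the potential to lie in $\ell^p$ for some finite $p$. In the other direction, Last, and Last and Lukic, constructed potentials that lose absolutely continuous spectrum because narrow gaps are swept slowly across it [9].

This leaves a basic question. Does the locally constant criterion hold whenever the frequency tends to zero, and if it does not, where is the ME?

Here we answer this question for the phases $2Qn/(\ln n)^\beta$, which lie between all the powers $\nu<1$ and the Aubry–André case. The differences of this modulation lie in no $\ell^p$ with finite $p$. We show that the criterion holds exactly when $\beta>1$. At the threshold $\beta=1$ it is replaced by

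$$
\int_{-k_1}^{k_1}\operatorname{arccosh}\frac{2t\cos k-E_c}{\lambda}\,dk=Q,\qquad 2t\cos k_1=E_c+\lambda .
$$

The edge $2t-\lambda$ is the limit $Q\to0$ of this condition. To our knowledge, neither the threshold nor this ME has been obtained before.

The following picture motivates the proof. At local frequency $\omega$ the band contains gaps of width about $g=e^{-S/\omega}$, as is familiar from the semiclassical Harper equation [10]. Near site $N$ these gaps drift past a given energy at a rate of about $1/N$. Each passage is a Landau–Zener process with exponent of order $g^2N$, much as in a crystal in an electric field [11]. For $\omega\simeq2Q/\ln N$ this exponent is $N^{1-S/Q}$. The gaps are therefore transparent if $S>Q$ and opaque if $S<Q$.

Section II defines the model and states the result. Section III establishes the extended states, and Sec. IV establishes localization where the locally constant approximation fails. Section V treats the remaining energies and completes the proof. Section VI concludes. Technical estimates are proved in the appendices.

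## II. Model and its phase diagram

We consider the single-particle Hamiltonian of Ref. [5] on the rungs $n\ge1$,

$$
H=t\sum_{n}\big(A^\dagger_{n+1}A_n+B^\dagger_{n+1}B_n+\mathrm{H.c.}\big)+\sum_n\Gamma_n\big(A_n^\dagger B_n+B_n^\dagger A_n\big),
$$

with the modulation

$$
\Gamma_n=\lambda\cos\theta_n,\qquad \theta_n=\frac{2Qn}{(\ln n)^\beta}+\phi\qquad(n\ge2).
\tag{1}
$$

Here $t,\lambda,Q,\beta>0$. The phase $\phi$ and the first rung $\Gamma_1$ are arbitrary real numbers. No arithmetic condition is placed on $Q$.

Let $\omega_n=\theta_{n+1}-\theta_n$ be the local frequency, and put $s_n=1/\omega_n$. Then

$$
s_n\sim\frac{(\ln n)^\beta}{2Q},\qquad s_{n+1}-s_n\sim\frac{\beta(\ln n)^{\beta-1}}{2Qn},
\tag{2}
$$

and the second difference of $s_n$ is $O(n^{-2}(\ln n)^{\beta-1})$. The phase diagram is controlled by

$$
Q_*=\lim_{n\to\infty}\tfrac12\,\omega_n\ln n=
\begin{cases}0,&\beta>1,\\ Q,&\beta=1,\\ \infty,&\beta<1.\end{cases}
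$$

For $|E|\le2t-\lambda$ define the action

$$
S(E)=\int_{-k_1}^{k_1}\operatorname{arccosh}\frac{2t\cos k-E}{\lambda}\,dk,\qquad 2t\cos k_1=E+\lambda .
\tag{3}
$$

It is strictly decreasing and vanishes at $E=2t-\lambda$. Appendix C shows that $S(0)=\pi\ln(2t/\lambda)$. We accordingly define

$$
\boxed{\ \lambda_c=2t\,e^{-Q_*/\pi},\qquad S(E_c)=Q_*\quad\text{for }\lambda<\lambda_c,\ }
\tag{4}
$$

and set $E_c=0$ for $\lambda\ge\lambda_c$. For a state with amplitudes $a_n,b_n$ on the two legs, write $\|\Psi_n\|^2=|a_n|^2+|b_n|^2+|a_{n-1}|^2+|b_{n-1}|^2$.

**Theorem.** *Fix $t,\lambda,Q,\beta>0$ and any $\phi$.*

**(a)** *For every $\Gamma_1$, the spectrum of $H$ fills $(-E_c,E_c)$ and is purely absolutely continuous there. There is no absolutely continuous spectrum in $|E|>E_c$.*

**(b)** *For Lebesgue-almost every $\Gamma_1$, the spectrum in $|E|>E_c$ is pure point, with eigenvalues dense in $E_c<|E|<2t+\lambda$. Eigenstates with $|E|>2t-\lambda$ decay exponentially. Eigenstates with $E_c<|E|<2t-\lambda$ satisfy*

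$$
\lim_{n\to\infty}\frac{\ln\ln(1/\|\Psi_n\|)}{\ln n}=\sigma(E):=1-\frac{S(|E|)}{Q_*}.
\tag{5}
$$

**(c)** *For every $\Gamma_1$, the spectral measures in $E_c<|E|<2t-\lambda$ are carried by a set of Hausdorff dimension zero.*

The table places these results beside the known power-law case.

| Phase | $\lambda_c$ | ME for $\lambda<\lambda_c$ | Source |
|---|---|---|---|
| $2Qn^\nu$, $0<\nu<1$ | $2t$ | $2t-\lambda$ | Refs. [3,5,6] |
| Eq. (1), $\beta>1$ | $2t$ | $2t-\lambda$ | this work |
| Eq. (1), $\beta=1$ | $2te^{-Q/\pi}$ | $S(E_c)=Q$ | this work |
| Eq. (1), $0<\beta<1$ | $0$ | none | this work |

For $\beta=1$ and $Q=(\sqrt5-1)/2$, the value used in Ref. [5], we get $\lambda_c\approx1.64\,t$. The words "almost every" in (b) cannot be dropped, because a dense $G_\delta$ set of boundary parameters gives no eigenvalues in the interior of the essential spectrum [12].

As in Ref. [5], the combinations $(a_n\pm b_n)/\sqrt2$ split $H$ into two chains with potentials $\pm\Gamma_n$. Changing this sign amounts to $\phi\to\phi+\pi$ and $\Gamma_1\to-\Gamma_1$. The map $u_n\to(-1)^nu_n$ does the same and also reverses $E$. It therefore suffices to study one chain,

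$$
(hu)_n=u_{n+1}+u_{n-1}+\Gamma_nu_n=Eu_n,
\tag{6}
$$

with $E\ge0$ and arbitrary $\phi$. We set $t=1$ in the proofs. A *solution* is a nonzero real solution of Eq. (6) for $n\ge2$, with no boundary condition imposed. The vector $U_n=(u_n,u_{n-1})^T$ obeys

$$
U_{n+1}=T(\theta_n)U_n,\qquad T(\theta)=\begin{pmatrix}E-\lambda\cos\theta&-1\\1&0\end{pmatrix}.
$$

Throughout, $s$ is large, and $C$ denotes constants that may depend on $E$ and on other fixed parameters. We write $X=\tilde O(y)$ for $|X|\le Cs^Cy$. For a Fourier series $X=\sum X_me^{im\theta}$, this means that the bound holds for $\sum(1+|m|)^j|X_m|$ for each fixed $j$. Near site $N$ we have $s\asymp(\ln N)^\beta$, so the hidden factors are powers of $\ln N$.

## III. Analytical calculation of the extended states

Fix $0\le E<2-\lambda$ and write $S=S(E)$.

### A. A traveling wave at fixed frequency

At constant frequency $\omega=1/s$, the ansatz $u_n=e^{i\kappa n}\sum_mc_me^{im\theta_n}$ gives the Aubry–André dual equation [1],

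$$
\tfrac\lambda2(c_{m+1}+c_{m-1})+2\cos k_m\,c_m=Ec_m,\qquad k_m=\kappa+m\omega .
\tag{7}
$$

Define $0<k_1<k_2<\pi$ by $2\cos k_{1,2}=E\pm\lambda$, and note that $k_1<\pi/2$. The classically allowed momenta form the interval $[k_1,k_2]$ and its mirror image. These are separated by barriers around $k=0$ and $k=\pi$, with actions $S$ and $S(-E)\ge S$.

We isolate one direction of propagation by closing both barriers near their far ends. Fix a small $\epsilon>0$ and let $\mathcal W=[-k_1+\epsilon,\,2\pi-k_2-\epsilon]$. Choose a smooth function $w:\mathbb R\to[-2,2]$ with these properties:

- On $\mathcal W$, $w=2\cos k$.
- To the left of $\mathcal W$, $w\ge2\cos k$, and $w=2$ for $k\le-k_1$.
- To the right of $\mathcal W$, $w\le2\cos k$, and $w=-2$ for $k\ge2\pi-k_2$.

Then $|w-E|\le\lambda$ only on $[k_1,k_2]$. Put

$$
\eta(k)=\operatorname{arccosh}\max\Big\{1,\frac{|w(k)-E|}{\lambda}\Big\},\qquad d(k)=\Big|\int_{k_1}^k\eta\Big| .
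$$

We have $d(0)=S/2$ and $d(\pi)=S(-E)/2$. Moreover, for some $\delta_0>0$,

$$
d(k)\ge\begin{cases}S-O(\epsilon)&\text{left of }\mathcal W,\\ S(-E)-O(\epsilon)&\text{right of }\mathcal W,\\ S+\delta_0&\text{for }k\le-\pi/2 .\end{cases}
\tag{8}
$$

Write $\kappa=K/s$, so that $k_m=(K+m)/s$. On $\ell^2(\mathbb Z)$ define

$$
(\mathcal Dc)_m=\tfrac\lambda2(c_{m+1}+c_{m-1})+w(k_m)c_m .
$$

**Lemma 1.** *For large $s$ there are a smooth function $K(s)$ and a smooth real unit vector $c(s)$ with $\mathcal Dc=Ec$, such that:*

1. *$K'(s)$ stays in a compact subset of $(0,\pi)$, and $J_0(s):=\sum_mc_m^2\sin k_m\ge1/C$.*
2. *$|c_m|\le e^{-s\,d(k_m)+o(s)}$ uniformly in $m$.*
3. *If $k_m=O(1/s)$, then $|c_m|=e^{-sS/2+o(s)}$ and $c_m/c_{m+1}\to-e^{-\eta(0)}$.*
4. *Each derivative in $s$ of $K$ and of $P(\theta,s)=\sum_mc_me^{im\theta}$ is $\tilde O(1)$.*

The proof is in Appendix A. The vector $c$ solves Eq. (7) up to the residual

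$$
r_m=[2\cos k_m-w(k_m)]\,c_m,\qquad R(\theta,s)=\sum_mr_me^{im\theta}.
$$

The residual vanishes for $k_m\in\mathcal W$. Given any $S_1\in(0,S)$, we can choose $\epsilon$ so small that

$$
R=\tilde O(\rho),\qquad \partial_sR=\tilde O(\rho),\qquad \rho:=e^{-S_1s}.
\tag{9}
$$

Indeed, Eq. (8) and item 2 give the first bound with a slightly larger exponent. The second then follows from item 4 and the Landau–Kolmogorov inequality on $[s,s+1]$, used with $j$ large:

$$
\sup\|R'\|\le C_j\big(\sup\|R\|+\sup\|R\|^{1-1/j}\sup\|R^{(j)}\|^{1/j}\big).
$$

The traveling wave is the vector $F(\theta,s)=\big(P(\theta),\,e^{-i\kappa}P(\theta-\omega)\big)^T$. With $e_1=(1,0)^T$, direct substitution gives

$$
T(\theta)F(\theta)=e^{i\kappa}F(\theta+\omega)-R(\theta)e_1 .
\tag{10}
$$

Its current $J$ is defined by $\det(F,\bar F)=2iJ$ and has mean $J_0$ over $\theta$. We claim that

$$
J(\theta,s)=J_0(s)+\tilde O(\rho).
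\tag{11}
$$

Since $\det T=1$, Eq. (10) gives $J(\theta+\omega)-J(\theta)=\operatorname{Im}(R\bar P)$. For the Fourier modes with $0<|l|\omega\le|\mathcal W|<2\pi$, we divide by $e^{il\omega}-1$, whose modulus is at least $1/(Cs)$. The modes with $|l|\omega>|\mathcal W|$ are sums of products $c_mc_{m\pm l}$ in which one momentum lies outside $\mathcal W$. They are $\tilde O(\rho)$ by Eq. (8). This proves Eq. (11).

### B. The amplitude equation

We now let the frequency vary and expand solutions in the traveling wave. This is a version of the modified Prüfer method [13]. For $N\le n\le2N$ put

$$
\Delta=e^{-S_1s_N}+N^{-1},\qquad F_n=F(\theta_n,s_n),\qquad J_n=J(\theta_n,s_n),\qquad\kappa_n=\kappa(s_n).
$$

Equation (10) becomes $T(\theta_n)F_n=e^{i\kappa_n}(F_{n+1}-\mathcal E_n)$. Here $\mathcal E_n=\mathcal E(\theta_n,n)$, and

$$
\mathcal E(\theta,n)=e^{-i\kappa_n}R(\theta,s_n)e_1+F(\theta+\omega_n,s_{n+1})-F(\theta+\omega_n,s_n).
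$$

By Eqs. (2) and (9) and item 4, this Fourier series is $\tilde O(\Delta)$, and its difference in $n$ is $\tilde O(\Delta/N)$.

Write $U_n=Z_nF_n+\bar Z_n\bar F_n$. Taking the determinant of $U_{n+1}$ with $\bar F_{n+1}$ gives the exact recursion

$$
Z_{n+1}=e^{i\kappa_n}Z_n-\frac{e^{i\kappa_n}\det(\mathcal E_n,\bar F_{n+1})Z_n+e^{-i\kappa_n}\det(\bar{\mathcal E}_n,\bar F_{n+1})\bar Z_n}{2iJ_{n+1}} .
\tag{12}
$$

Set $z_n=\sqrt{J_n}\,Z_n=|z_n|e^{i\varphi_n}$. The real-linear map $z_n\mapsto U_n$ has determinant $4$ and norm $\tilde O(1)$. Hence $|z_n|$ and $\|U_n\|$ agree up to powers of $\ln N$, and

$$
z_{n+1}=\alpha_nz_n+\alpha_n'\bar z_n,\qquad|\alpha_n|^2-|\alpha_n'|^2=1 .
$$

Equations (11) and (12) give $\alpha_n=e^{i\kappa_n}+\tilde O(\Delta)$ and $\alpha'_n=\tilde O(\Delta)$. Therefore

$$
\begin{aligned}
\varphi_{n+1}-\varphi_n&=\kappa_n+\tilde O(\Delta),\\
\ln|z_{n+1}/z_n|&=\operatorname{Re}\big[M(\theta_n,n)e^{-2i\varphi_n}\big]+\tilde O(\Delta^2),
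\end{aligned}
\tag{13}
$$

where

$$
M(\theta,n)=-\frac{e^{-2i\kappa_n}}{2iJ_0(s_n)}\,\overline{\det\big(\mathcal E(\theta,n),F(\theta+\omega_n,s_{n+1})\big)} .
$$

Like $\mathcal E$, the series $M$ is $\tilde O(\Delta)$ and has difference $\tilde O(\Delta/N)$ in $n$.

Appendix B proves that, for every integer $l$ and every interval $I\subset[N,2N]$,

$$
\sum_{n\in I}e^{i(l\theta_n-2\varphi_n)}=(1+|l|)^2\,\tilde O\big(N^{1/2}+\Delta N\big),
\tag{14}
$$

uniformly in $l$. We expand $M$ in its Fourier series, sum by parts in $n$, and use Eq. (14) in Eq. (13). The result is

$$
\ln|z_n/z_N|=\tilde O\big(\Delta N^{1/2}+\Delta^2N\big),\qquad N\le n\le2N .
\tag{15}
$$

### C. Extended states for $S>Q_*$

Suppose $S>Q_*$, and choose $S_1\in(Q_*,S)$. Then $\Delta\le N^{-1/2-\delta}$ for some $\delta>0$. The right side of Eq. (15) is summable over $N=2^j$, so $|z_n|$ is bounded.

Parseval's identity and item 2 give $\int_0^{2\pi}\|F\|^2d\theta=4\pi$ and $\int_0^{2\pi}\|\partial_\theta F\|^2d\theta\le Cs^2$. Apply the inequality

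$$
f(\theta_n)\le\frac1{\omega_n}\int_{\theta_n}^{\theta_{n+1}}f+\int_{\theta_n}^{\theta_{n+1}}|f'|
$$

to $f=\|F(\cdot,s)\|^2$ over one period of the modulation. Freezing $s$ on that period changes $F_n$ by only $\tilde O(1/N)$. The sum of $\|F_n\|^2$ over the period is thus at most $Cs$. Hence every solution satisfies $\sum_{n\le L}\|U_n\|^2\le CL$.

Two independent solutions have a constant nonzero Wronskian. By the Cauchy–Schwarz inequality, every solution therefore also satisfies $\sum_{n\le L}\|U_n\|^2\ge L/C$. So no solution is subordinate, that is, asymptotically smaller than another in this norm.

The Gilbert–Pearson theorem states that an open interval with no subordinate solution lies in the spectrum and carries only absolutely continuous spectrum [14]. This proves the first assertion of (a).

If instead $S<Q_*$, we have $\Delta=N^{-S_1/(2Q_*)+o(1)}$. Summing Eq. (15) over dyadic blocks and letting $S_1\uparrow S$ gives, for every solution,

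$$
\big|\ln\|U_n\|\big|\le n^{\sigma+o(1)},\qquad\sigma=1-S/Q_* .
\tag{16}
$$

## IV. Breakdown of the locally constant approximation

We now show that the exponent in Eq. (16) is attained. Assume $0<E<2-\lambda$ and $S<Q_*$. Take $S_1>3S/4$. Since $S(-E)>S$, we can take $\epsilon$ so small that the second bound in Eq. (8) exceeds $S$. We call a quantity *negligible* if it is $\tilde O(e^{-S's})$ for some $S'>S$. For example, $\rho^2$ is negligible.

Call $s$ *resonant* if $2K(s)$ is an integer $l$. By item 1, consecutive resonant values are a bounded distance apart. Let $N_j$ be the site at which $s_n$ passes the $j$th resonant value. Equation (2) gives

$$
\ln N_{j+1}/\ln N_j\to1 .
\tag{17}
$$

In the next two subsections we fix a resonant $s$ and its site $N$. Then $2\kappa=l\omega$ and $k_{-l-m}=-k_m$.

### A. $g$: Reflection amplitude

Put $\tilde c_m=c_{-l-m}$. The coefficient of $e^{-il\theta}$ in $RP$ is $G=\sum_mr_m\tilde c_m$. We evaluate it as a Wronskian at the center of the barrier, following Herring's treatment of double wells [15].

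The vector $\tilde c$ solves Eq. (7) with residual $\tilde r_m=r_{-l-m}$. Let $m_0$ be the largest $m$ with $k_m\le0$. Green's identity reads

$$
\sum_{m\le m_0}(r_m\tilde c_m-c_m\tilde r_m)=\tfrac\lambda2\big(c_{m_0+1}\tilde c_{m_0}-c_{m_0}\tilde c_{m_0+1}\big).
$$

Since $r$ vanishes for $0\le k_m\le\pi$, it follows that

$$
G=\tfrac\lambda2\big(c_{m_0+1}\tilde c_{m_0}-c_{m_0}\tilde c_{m_0+1}\big)+2\sum_{k_m>\pi}r_m\tilde c_m .
$$

The last sum is negligible by Eq. (8). By item 3, the first term equals $-\lambda c_{m_0}\tilde c_{m_0}[\sinh\eta(0)+o(1)]$. Hence $|G|=e^{-sS+o(s)}$.

Let $R^0$ be the part of $R$ with $-\pi/2\le k_m\le0$, and let $P^0$ be the part of $P$ with $0\le k_m\le\pi$. Then $R-R^0$ is negligible by Eq. (8), and $P-P^0=\tilde O(e^{-sS/2+o(s)})$. So $RP$ and $R\bar P$ differ negligibly from $R^0P^0$ and $R^0\overline{P^0}$. Define

$$
p=-\frac{R^0\overline{P^0}}{2iJ_0}=\sum_jp_je^{ij\theta},\qquad q=-\frac{\overline{R^0P^0}}{2iJ_0}=\sum_jq_je^{ij\theta}.
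$$

Both series are $\tilde O(\rho)$. Their modes satisfy

$$
j\omega\in[-\tfrac{3\pi}2,\,-k_1+\epsilon]\ \text{ for }p,\qquad(j-l)\omega\in[-\pi,\tfrac\pi2]\ \text{ for }q .
\tag{18}
$$

The resonant coefficient has size

$$
g:=|q_l|=e^{-sS+o(s)}=N^{-S/(2Q_*)+o(1)} .
\tag{19}
$$

### B. Each resonance is a barrier

**Lemma 2.** *Let $0<\delta<\sigma/4$ and $\ell=\lfloor gN^{1-\delta}\rfloor$. For all sufficiently large resonant sites $N$, every solution satisfies*

$$
\|U_N\|\le e^{-N^{\sigma-2\delta}}\max\{\|U_{N-\ell}\|,\|U_{N+\ell}\|\}.
$$

*Proof.* For $|n-N|\le\ell$ we have $\omega_n-\omega=\tilde O(\ell/N)=\tilde O(gN^{-\delta})$. On this stretch we expand $U_n$ in the frozen wave $F_n=F(\theta_n,s)$. Equation (12) then holds with $\kappa_n=\kappa$ and

$$
\mathcal E_n=e^{-i\kappa}R(\theta_n)e_1+\tilde O(gN^{-\delta}).
$$

The second component of $F(\theta+\omega)$ is $e^{-i\kappa}P(\theta)$. Using this and Eq. (11), we obtain

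$$
Z_{n+1}=e^{i\kappa}\big[Z_n+p(\theta_n)Z_n+q(\theta_n)\bar Z_n\big]+o(g)|Z_n| .
$$

The nonresonant terms may be larger than $g$, so we remove them by a change of variable. Define Fourier series $X$ and $Y$ by

$$
X_j=\frac{p_j}{e^{ij\omega}-1},\qquad Y_j=\frac{q_j}{e^{i(j-l)\omega}-1}\quad(j\ne l),\qquad Y_l=0 .
$$

By Eq. (18), all denominators that occur have modulus at least $1/(Cs)$. Thus $X,Y=\tilde O(\rho)$. These series solve

$$
X(\theta+\omega)-X(\theta)=p,\qquad e^{-2i\kappa}Y(\theta+\omega)-Y(\theta)=q-q_le^{il\theta}.
$$

Since $\rho^2$ is negligible, the variable $\zeta_n=Z_n-X(\theta_n)Z_n-Y(\theta_n)\bar Z_n$ obeys

$$
\zeta_{n+1}=e^{i\kappa}\big[\zeta_n+q_le^{il\theta_n}\bar\zeta_n\big]+o(g)|\zeta_n| .
$$

Put $v_n=e^{-i(l\theta_n+\arg q_l)/2}\zeta_n$. Because $\kappa=l\omega/2$ and $l=O(s)$, this becomes

$$
v_{n+1}=v_n+g\bar v_n+o(g)|v_n| .
$$

Squaring shows that $\Omega_n=\operatorname{Re}v_n^2$ increases:

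$$
\Omega_{n+1}-\Omega_n\ge g\max\{|v_n|^2,|v_{n+1}|^2\}.
$$

Also $|\Omega_n|\le|v_n|^2$. If $\Omega_N\ge0$, iterating to the right gives

$$
|v_{N+\ell}|^2\ge g(1+g)^{\ell-1}|v_N|^2 .
$$

If $\Omega_N<0$, iterating to the left gives the same bound for $|v_{N-\ell}|^2$. By Eq. (19), $g\ell=N^{\sigma-\delta+o(1)}$. Finally, $|v_n|$ and $\|U_n\|$ agree up to powers of $\ln N$. ∎

### C. $\sigma(E)$: Stretched-exponential localization

It remains to control solutions between the barriers. We do this by excluding a small set of energies, as is standard for potentials with high barriers [16].

Let $h_{[a,b]}$ be the restriction of $h$ to $[a,b]$. Let $\mathcal Z$ be the set of $E$ such that

$$
\operatorname{dist}\big(E,\operatorname{spec}h_{[a,b]}\big)<e^{-(\ln b)^2}
$$

for infinitely many pairs $2\le a\le b$. Each $b$ contributes at most $b^2$ intervals of length $2e^{-(\ln b)^2}$. So $\mathcal Z$ has Hausdorff dimension zero. It does not depend on $\Gamma_1$.

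Let $E\notin\mathcal Z$, and let $u$ be a polynomially bounded solution. Lemma 2 gives $\|U_{N_j}\|\le\exp(-N_j^{\sigma-3\delta})$ for large $j$. On $[a,b]=[N_j,N_{j+1}-1]$ we have

$$
(h_{[a,b]}-E)u=-u_{a-1}\delta_a-u_{b+1}\delta_b ,
$$

where $\delta_a,\delta_b$ are site vectors. Inverting this and using Eq. (17) gives

$$
|u_n|\le2\,e^{(\ln N_{j+1})^2}\exp\big(-N_j^{\sigma-3\delta}\big)\le\exp\big(-n^{\sigma-4\delta}\big),\qquad a\le n\le b .
$$

Since $\delta$ is arbitrary, this and Eq. (16) show that

$$
\|U_n\|=\exp\big(-n^{\sigma+o(1)}\big).
\tag{20}
$$

## V. Spectral characterization

For $|E|>2-\lambda$ we use the Thouless formula, in the spirit of Ref. [7]. In this section $\lambda>0$ is arbitrary.

### A. $D(E)$: Density of states

Let $\mathcal N_0$ be the integrated density of states of the clean chain, and put

$$
\mathcal N(x)=\frac1{2\pi}\int_0^{2\pi}\mathcal N_0(x-\lambda\cos\theta)\,d\theta .
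$$

Let $\mathcal N_N$ be the normalized eigenvalue counting function of $h$ on $I_N=[N,8N]$. Cut $I_N$ into pieces of length $L\approx s_N^{1/3}$, and freeze the potential on each piece.

Each cut changes the eigenvalue count by $O(1)$. Freezing moves the eigenvalues by $O(L/s_N)$, and $\mathcal N_0$ is Hölder continuous with exponent $1/2$. The sum over the pieces in each period is a Riemann sum of a function of bounded variation, with mesh $O(L/s_N)$. Therefore

$$
\sup_x|\mathcal N_N(x)-\mathcal N(x)|\le Cs_N^{-1/3}.
\tag{21}
$$

The density of states $D=\mathcal N'$ is independent of $Q$ and $\beta$, and it is analytic in $|E|<2-\lambda$. It has no feature at the new ME.

### B. $\gamma(E)$: Inverse localization length

The Thouless formula for the clean chain gives

$$
\gamma(E):=\int\ln|E-x|\,d\mathcal N(x)=\frac1{2\pi}\int_0^{2\pi}\operatorname{arccosh}\max\Big\{1,\frac{|E-\lambda\cos\theta|}2\Big\}d\theta .
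$$

This is positive exactly when $|E|>2-\lambda$.

We need an elementary bound. The entries of the matrix power below are Chebyshev polynomials, so

$$
\left\|\begin{pmatrix}x&-1\\1&0\end{pmatrix}^{L}\right\|\le2(L+1)e^{L\eta}\qquad\text{if }|x|\le2\cosh\eta .
\tag{22}
$$

For fixed $L$, the bound persists up to a factor $2$ when $x$ varies by $o(1)$ among the $L$ factors. Apply this to consecutive blocks and then let $L\to\infty$. The transfer matrix across any interval $I\subset I_N$ then has norm at most $e^{\gamma|I|+o(N)}$. In particular, the Lyapunov exponent vanishes on both sides of the new ME.

The determinant $\det(E-h_I)$ is an entry of this transfer matrix, so it obeys the same upper bound. For a lower bound, note that

$$
|I_N|^{-1}\ln|\det(E-h_{I_N})|-\gamma(E)
$$

is a constant times the Hilbert transform of $\mathcal N_N-\mathcal N$, which is supported in a fixed interval. By Eq. (21) and the M. Riesz theorem, its $L^p$ norm is at most $C_ps_N^{-1/3}$ for $1<p<\infty$. For $N=2^j$ and $p>\max\{1,3/\beta\}$, the $p$th powers of these norms are summable. Hence, for almost every $E$,

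$$
|\det(E-h_{I_N})|=e^{\gamma|I_N|+o(N)}\qquad(N=2^j).
$$

By Cramer's rule, the Green function of $h_{I_N}$ between either endpoint and any $n\in[2N,4N]$ is at most $e^{-\gamma N+o(N)}$. So for almost every $E$ with $|E|>2-\lambda$, every polynomially bounded solution decays exponentially. The exceptional set does not depend on $\Gamma_1$.

### C. Completion of the proof

Let $\mu_{\Gamma_1}$ be the spectral measure of $h$ for the cyclic vector $\delta_1$. We use two standard facts [17]:

- For $\mu_{\Gamma_1}$-almost every $E$, the solution satisfying the boundary condition is polynomially bounded.
- For every Borel set $\mathcal B$, $\int\mu_{\Gamma_1}(\mathcal B)\,d\Gamma_1=|\mathcal B|$.

Sections IV C and V B provide a Lebesgue-null set $\mathcal B$, independent of $\Gamma_1$, which we enlarge to contain $0$ and $\pm(2-\lambda)$. For $|E|>E_c$ outside $\mathcal B$, every polynomially bounded solution is square summable and has the decay stated in (b).

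By the first fact, the continuous part of $\mu_{\Gamma_1}$ in $|E|>E_c$ is carried by $\mathcal B$. It is therefore singular for every $\Gamma_1$, which completes (a). In $E_c<|E|<2-\lambda$ it is carried by $\mathcal Z$, which proves (c).

By the second fact, $\mu_{\Gamma_1}(\mathcal B)=0$ for almost every $\Gamma_1$. The spectrum in $|E|>E_c$ is then pure point, and Eq. (20) gives Eq. (5).

Finally, the potential stays arbitrarily close to any value in $[-\lambda,\lambda]$ on arbitrarily long stretches. Truncated plane waves show that $[-2-\lambda,2+\lambda]$ lies in the spectrum, so the eigenvalues are dense. This proves (b). ∎

## VI. Conclusion

For the modulations (1), the locally constant approximation gives the correct ME exactly when the local frequency tends to zero faster than $1/\ln n$. Its failure beyond this threshold is a property of the infinite system. At the threshold, the ME satisfies $S(E_c)=Q$, and the extended states disappear at $\lambda_c=2te^{-Q/\pi}$.

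The transition at the new ME is continuous. The stretching exponent $\sigma(E)$ rises linearly from $0$ at $E_c$ and reaches $1$ at $2t-\lambda$, where exponential localization begins. Because the Lyapunov exponent and the density of states are smooth across $E_c$, the transition must be sought in the eigenstates or in transport. The proof applies equally to a single chain with this onsite potential.

We have not determined the behavior of solutions exactly at $E=\pm E_c$. Wave-packet dynamics in the stretched-exponential phase and the effect of interactions also remain open.

## Appendix A: The dual eigenvector

Here we prove Lemma 1.

### 1. Decay in the barriers

Let $c$ be a unit eigenvector of $\mathcal D$ with eigenvalue $E$, for any $K$. For $k_m<k_1$, the ratios $\tau_m=-c_m/c_{m+1}$ satisfy

$$
\tau_m=\frac1{2\cosh\eta(k_m)-\tau_{m-1}} .
$$

For $k_m\le-k_1$ they equal $e^{-\eta(-\infty)}$, because $c\in\ell^2$. By induction, $0<\tau_m<1$ for all $k_m<k_1$.

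Fix $\delta>0$. For $k_m\le k_1-\delta$ the recursion is a uniform contraction of $[0,1]$. Its fixed point $e^{-\eta(k_m)}$ moves by $O(1/s)$ per step. Hence

$$
\tau_m=e^{-\eta(k_m)}+O_\delta(1/s).
\tag{A1}
$$

The same argument applies to $c_m/c_{m-1}$ for $k_m>k_2$. Multiplying the ratios and letting $\delta\to0$ proves item 2.

These estimates are uniform for eigenvalues in a small open interval $\mathcal I$ around $E$. Each corresponding eigenvector has exponentially small weight outside

$$
\mathcal K=[k_1/2,\,(k_2+\pi)/2].
$$

On $\mathcal K$ we have $w'=-2\sin k\le-1/C$. In particular, $J_0\ge1/C$.

### 2. Lower bound at the barrier center

The weight of $c$ is concentrated on $O(s)$ sites, and $|c_m|$ is monotone in both forbidden regions. So $|c_m|\ge s^{-1/2}/C$ for some $k_m$ within $1/s$ of $[k_1,k_2]$.

On $[k_1-\delta,k_2+\delta]$ we have $\eta=O(\sqrt\delta)$. By Eq. (22), the transfer matrices of $\mathcal D$ in this region, and their inverses, have norm at most $e^{Cs\sqrt\delta+o(s)}$. Thus $|c_m|\ge e^{-Cs\sqrt\delta-o(s)}$ at $k_m\approx k_1-\delta$.

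Continue to $k=0$ with Eq. (A1), and let $\delta\to0$. Together with item 2 and Eq. (A1), this proves item 3.

### 3. Existence and level spacing

Fix $s$, and write $\mathcal D_K$ to show the dependence on $K$. The essential spectrum consists of the intervals $[\pm2-\lambda,\pm2+\lambda]$, which avoid $\mathcal I$. The eigenvalues $E_j(K)$ in $\mathcal I$ are simple. By the concentration on $\mathcal K$, they satisfy

$$
\partial_KE_j=\frac1s\sum_mw'(k_m)c_m^2\le-\frac1{Cs}.
\tag{A2}
$$

The operator $\mathcal D_{K+1}$ is a translate of $\mathcal D_K$. By Eq. (A2), the number of $K$ modulo $1$ at which a given energy in $\mathcal I$ is an eigenvalue is a finite constant. Call it $n_0$.

Let $\Phi$ be a smooth function that rises from $0$ to $1$ inside $\mathcal I$. Since $\partial_K\mathcal D_K$ has finite rank,

$$
\operatorname{Tr}[\Phi(\mathcal D_1)-\Phi(\mathcal D_0)]=\int_0^1\sum_j\Phi'(E_j)\,\partial_KE_j\,dK=-n_0 .
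$$

In the site basis the same trace telescopes:

$$
\sum_m\big[\Phi(\mathcal D_0)_{m+1,m+1}-\Phi(\mathcal D_0)_{m,m}\big]=0-1 .
$$

The two limits are $0$ and $1$ because $w=-2$ far to the right and $w=2$ far to the left. Hence $n_0=1$, and $E$ is an eigenvalue for exactly one $K$ modulo $1$.

At this $K$, every other eigenvalue is at distance at least $1/(Cs)$ from $E$. Otherwise, by Eq. (A2), its branch would reach $E$ after a nonzero change of $K$ smaller than $1$. The reduced resolvent $\mathcal G$ of $\mathcal D$ at $E$ therefore has norm $O(s)$.

### 4. Dependence on the frequency

The implicit function theorem now gives smooth $K(s)$ and $c(s)$. Since $\partial_sk_m=(K'-k_m)/s$ and the eigenvalue is constant,

$$
K'(s)=\frac{\sum_mw'(k_m)c_m^2\,k_m}{\sum_mw'(k_m)c_m^2}.
\tag{A3}
$$

This lies within $o(1)$ of $\mathcal K$, which completes item 1. It also shows that $K=O(s)$, so $\mathcal D'$ is supported on $|m|\le Cs$.

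Let $\Pi$ be the projection onto $c$. Perturbation theory gives

$$
c'=-\mathcal G\mathcal D'c,\qquad\mathcal G'=-\mathcal G\mathcal D'\mathcal G+\mathcal G^2\mathcal D'\Pi+\Pi\mathcal D'\mathcal G^2 .
$$

The denominator in Eq. (A3) is bounded away from zero. Differentiating these identities repeatedly shows, by induction, that each derivative of $K$, $\mathcal D$, $c$ and $\mathcal G$ is bounded by a power of $s$, with $c$ measured in $\ell^2$.

For $|m|>Cs$, the tails of $c$ are exactly geometric, with ratios independent of $s$. The same polynomial bounds therefore hold with any fixed weight $(1+|m|)^j$. This proves item 4. ∎

## Appendix B: The oscillatory sum

Here we prove Eq. (14). It is trivial for $|l|\ge N^{1/4}$, so assume $|l|<N^{1/4}$. Put

$$
\chi_n=l\theta_n-2\varphi_n,\qquad\xi_n=\frac{l-2K(s_n)}{s_n},\qquad y_n=|e^{i\xi_n}-1|,\qquad y_*=N^{-1/2}.
$$

By Eq. (13), $\chi_{n+1}-\chi_n=\xi_n+\tilde O(\Delta)$.

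We first count the nearly stationary points. If $y_n\le y$ with $y_*\le y\le2$, then

$$
|l-2K(s_n)-2\pi js_n|\le Cys_N
$$

for some integer $j$ with $|j|\le C(1+|l|)$. The expression inside the modulus has derivative $-2(K'+\pi j)$ in $s$. By item 1 of Lemma 1, this derivative has a fixed sign and is bounded away from zero. So for each $j$, $s_n$ is confined to an interval of length $Cys_N$.

By Eq. (2), the number of such $n\in[N,2N]$ is $(1+|l|)\tilde O(yN)$. A dyadic decomposition in $y$ then gives

$$
\sum_n\frac1{y_n+y_*}=(1+|l|)\tilde O(N),\qquad\sum_n\frac1{y_n^2+y_*^2}=(1+|l|)\tilde O(N^{3/2}).
\tag{B1}
$$

Set $f_n=(e^{-i\xi_n}-1)/(y_n^2+y_*^2)$, so that $|f_n|\le C/(y_n+y_*)$. Then

$$
e^{i\chi_n}=f_n\big(e^{i\chi_{n+1}}-e^{i\chi_n}\big)+\tilde O(\Delta|f_n|)+\frac{y_*^2\,e^{i\chi_n}}{y_n^2+y_*^2}.
$$

By Eq. (B1), the last two terms sum to $(1+|l|)\tilde O(\Delta N+N^{1/2})$.

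For the first term, note that $\xi_{n+1}-\xi_n=(1+|l|)\tilde O(1/N)$, which is much smaller than $y_*$. Hence

$$
|f_{n+1}-f_n|\le\frac{C|\xi_{n+1}-\xi_n|}{y_n^2+y_*^2}.
$$

Summation by parts and Eq. (B1) bound the sum of the first term by $(1+|l|)^2\tilde O(N^{1/2})$. This proves Eq. (14). ∎

## Appendix C: Evaluation of the action

At $E=0$, differentiate Eq. (3) in $\lambda$ and substitute $x=2t\sin k$:

$$
-\lambda\,\partial_\lambda S(0)=\int_{-\sqrt{4t^2-\lambda^2}}^{\sqrt{4t^2-\lambda^2}}\frac{dx}{\sqrt{4t^2-\lambda^2-x^2}}=\pi .
$$

Since $S(0)=0$ at $\lambda=2t$, it follows that $S(0)=\pi\ln(2t/\lambda)$.

Differentiating instead in $E$ and substituting $x=2t\cos k$ gives

$$
S'(E)=-\frac{4}{\sqrt{(2t+\lambda)^2-E^2}}\;\mathbf K\!\left(\frac{(2t-\lambda)^2-E^2}{(2t+\lambda)^2-E^2}\right),
$$

where $\mathbf K(m)=\int_0^{\pi/2}(1-m\sin^2x)^{-1/2}dx$ is the complete elliptic integral. In particular, $S'(2t-\lambda)=-\pi/\sqrt{2t\lambda}$. For $\beta=1$, fixed $\lambda<2t$ and small $Q$, the ME is therefore

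$$
E_c=2t-\lambda-\frac{\sqrt{2t\lambda}}{\pi}\,Q+O(Q^2).
$$
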